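\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\DeclareMathOperator{\ex}{ex}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\newtheorem{cl}{Claim}[section]

\begin{document}
\title{The Tur\'an number for the edge blow-up of trees:\\ triangles and a quadratic threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $T$ be a tree with $t$ edges, and let $T^{p+1}$ be obtained by enlarging every edge of $T$ to a clique of order $p+1$. For $p\ge3$ and sufficiently large $n$, the Tur\'an number of $T^{p+1}$ is known from the work of Liu (2013), Wang, Hou, Liu and Ma (2021), and Chi and Yuan (2023). Wang et al.\ asked for the case $p=2$. For every tree, every $p\ge2$ and every $n\ge C_pt^2$, we show that $\ex(n,T^{p+1})$ is an explicit function of $n$ plus a constant given by a finite optimization problem, and we describe all extremal graphs. The order $t^2$ of the threshold is best possible. The constant for $p=2$ equals the known constant for $p\ge3$ whenever $t\ge\Delta(T)^3$. In general it can be much larger, and it is NP-hard to compute even on the trees for which Wang et al.\ have a closed formula when $p\ge 3$.
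\end{abstract}

\section{Introduction}
Graphs are finite and simple. We use $d_G(v)$ and $N_G(v)$ for the degree and the neighborhood of a vertex, and $e(G)$, $\Delta(G)$ and $\nu(G)$ for the number of edges, the maximum degree and the matching number. A vertex set $X$ induces the subgraph $G[X]$, which has $e(X)$ edges. A vertex or a set is {\it complete} to $X$ if all edges between them are present. The {\it Tur\'an number} $\ex(n,\mathcal H)$ is the maximum number of edges in an $n$-vertex graph that contains no member of $\mathcal H$. The balanced complete $p$-partite graph on $n$ vertices is $T_{n,p}$.

Throughout, $T$ is a tree with $t\ge1$ edges and color classes $A,B$, where $a=|A|\le|B|$, and $\delta(A)$ is the smallest degree in $A$. For $p\ge2$, the {\it edge blow-up} $T^{p+1}$ arises by adding $p-1$ {\it new} vertices to each edge to form a clique, with disjoint sets of new vertices for different edges. These $t$ cliques are the {\it blocks}. The {\it crosscut number} of $T$ is
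$$\sigma(T)=\min\{|I|+e(T-I): I\subseteq V(T)\text{ is independent}\},$$
and a nonempty set $I$ attaining the minimum is called {\it optimal}. Such a set always exists. Put
$$s=\sigma(T)-1\qquad\text{and}\qquad h(n)=e(T_{n-s,p})+s(n-s).$$
If $\delta(A)\ge2$, root $T$ in $A$ and match every vertex of $A$ to a child. This matching shows that $A$ is optimal, so $s=a-1$ in this case.

Some more notation is needed for the known results. Let $g_1(k)=\lfloor(k-1)(2k-1)/2\rfloor$, and let $g_2(k)$ be $k^2-k$ for odd $k$ and $g_1(k)$ for even $k$. When $k=\delta(A)\ge2$, let $A_0$ consist of the vertices of degree $k$ in $A$, and let $B_0$ consist of the vertices with at least two neighbors in $A_0$. If $B_0\ne\emptyset$, let $b+2$ be the smallest degree in $B_0$. Define
$$\lambda(T)=\begin{cases}
\binom s2+g_2(k), & k\text{ even or }B_0=\emptyset;\\
\binom s2+g_1(k), & k\text{ odd},\ B_0\ne\emptyset,\ b=0;\\
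\max\left\{\binom s2+g_1(k),\ \lfloor s(b-1)/2\rfloor+g_2(k)\right\}, & k\text{ odd},\ B_0\neq\emptyset,\ b\ge1.
\end{cases}$$
For any tree, let $\mathcal B=\{T[S]: S\subseteq V(T),\ |S|+e(T-S)\le s\}$. The earlier work is as follows.

\begin{itemize}
\item[(a)] (Erd\H{o}s, F\"uredi, Gould and Gunderson~\cite{EFGG}, 1995) For $n\ge50k^2$,
$$\ex(n,K_{1,k}^3)=e(T_{n,2})+g_2(k).$$
Chen, Gould, Pfender and Wei~\cite{CGPW} extended this to all $p\ge2$ for $n\ge16k^3(p+1)^8$.

\item[(b)] (Glebov~\cite{G}, 2011) The problem is solved for paths when $p\ge2$ and $n>16t^{11}(p+1)^8$.

\item[(c)] (Wang, Hou, Liu and Ma~\cite{WHLM}, 2021; Liu~\cite{L} for $\delta(A)=2$) If $p\ge3$, $\delta(A)\ge2$ and $n$ is sufficiently large, then
$$\ex(n,T^{p+1})=h(n)+\lambda(T).$$
One extremal graph is obtained by joining $s$ vertices to $T_{n-s,p}$ and adding edges only among these $s$ vertices and inside one class. (We write $\lambda(T)$ as a maximum, as at the end of the proof in~\cite{WHLM}.)

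\item[(d)] (Liu~\cite{L}, 2013; Chi and Yuan~\cite{CY}, 2023) If $p\ge3$, $\delta(A)=1$ and $n$ is sufficiently large, then $\ex(n,T^{p+1})=h(n)+\ex(s,\mathcal B)$. These papers use the language of decomposition families, as does Yuan~\cite{Y} in his study of general graphs.

\item[(e)] Two related results involve triangles. Zhu and Chen~\cite{ZC} replaced the edges of a tree by odd cycles, allowing triangles only on certain pendant edges; their theorem covers $T^3$ only for stars. Liu, Song and Yuan~\cite{LSY} maximized the number of triangles in $T^3$-free graphs for a class of trees.
\end{itemize}

Determining $\ex(n,T^3)$ is Problem (P2) of~\cite{WHLM}. The proofs for $p\ge3$ rely on a matching in the decomposition family of $T^{p+1}$. For $p=2$ this family need not contain any linear forest, so the structure theorem of Simonovits~\cite{S} does not apply. We use a direct argument, which works for all $p\ge2$ and gives a threshold on $n$ of the right order.

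The extremal graphs are built from small graphs. A {\it seed} is a graph $R$ with a vertex partition $(W,Q_1,\dots,Q_p)$ such that $|W|=s$; the sets $Q_i$ may be empty. An {\it inner edge} is an edge inside some $Q_i$. A {\it missing pair} is a pair of nonadjacent vertices in two different sets of the partition. The {\it surplus} of $R$ is
$$\gamma(R)=e(W)+\#\{\text{inner edges}\}-\#\{\text{missing pairs}\}.$$
An {\it extension} of $R$ is obtained by enlarging each $Q_i$ to a class $V_i=Q_i\cup Z_i$, where every vertex of $Z_i$ is adjacent to exactly the vertices outside $V_i$. The vertices of the sets $Z_i$ are {\it free}. The extension is {\it balanced} if the sizes $|V_i|$ differ by at most one. An $n$-vertex extension has at most $h(n)+\gamma(R)$ edges, with equality exactly when it is balanced. A seed is {\it admissible} if all its extensions are $T^{p+1}$-free. Let $c_p(T)$ be the supremum of the surpluses of admissible seeds.

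\begin{thm}\label{main}
For every $p\ge2$ there is a constant $C_p$ with the following property. For every tree $T$ with $t$ edges, $c_p(T)$ is attained by an admissible seed with at most $C_pt^2$ vertices, and
$$\ex(n,T^{p+1})=h(n)+c_p(T)\qquad\text{for all } n\ge C_pt^2 .$$
For these $n$, the extremal graphs are exactly the balanced $n$-vertex extensions of the admissible seeds with surplus $c_p(T)$.

Moreover, for every even $t\ge6$ there is a tree with $t$ edges for which the formula fails whenever $2pt\le n\le p(t-1)(t-2)$.
\end{thm}

\noindent{\bf Remarks:}
(1) Since $c_p(T)$ does not depend on $n$, the formulas in (c) and (d) hold for all $n\ge C_pt^2$. For fixed $p$, this also lowers the cubic threshold in (a) and the threshold of order $t^{11}$ in (b) to quadratic ones.

(2) For $p\ge3$ we have $c_p(T)=\lambda(T)$ if $\delta(A)\ge2$, and $c_p(T)=\ex(s,\mathcal B)$ if $\delta(A)=1$.

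\medskip
The next theorem extends the formulas in (c) and (d) to $p=2$ for a wide class of trees. Note that $\sigma(T)\ge t/\Delta(T)$.

\begin{thm}\label{same}
If some optimal set contains a leaf, or if $\sigma(T)\ge\Delta(T)^2$, then $c_2(T)=c_3(T)$. In particular, this holds whenever $t\ge\Delta(T)^3$.
\end{thm}

One would like a formula such as $\lambda(T)$ for all trees when $p=2$. Our last theorem shows that the condition $\sigma(T)\ge\Delta(T)^2$ is sharp up to a constant factor, and that no formula computable in polynomial time exists unless $\mathrm P=\mathrm{NP}$.

\begin{thm}\label{hard}
The following hold within the class of trees with $\delta(A)\ge2$.
\begin{enumerate}
\item[(i)] Infinitely many trees satisfy $\sigma(T)>\Delta(T)^2/9$ and $c_2(T)>c_3(T)$. The ratio $c_2(T)/c_3(T)$ is unbounded, even for trees with $a=21$ and $\delta(A)=5$.
\item[(ii)] Computing $c_2(T)$ is NP-hard.
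\end{enumerate}
\end{thm}

Section 2 collects the tools. Section 3 contains a stability theorem, from which Theorem~\ref{main} is deduced in Section 4. Theorems~\ref{same} and~\ref{hard} are proved in Section 5, and Section 6 lists open problems.

\section{Preliminaries}
Put $\ell=|V(T^{p+1})|=pt+1$. We begin with two quoted results.

\begin{thm}[{\cite[Theorem 1.2]{BBC}}]\label{super}
If at least $f\ge1$ edges must be deleted from an $n$-vertex graph $G$ to make it $p$-partite, then the number of copies of $K_{p+1}$ in $G$ is at least
$$\frac{n^{p-1}}{e^{2p}\,p!}\left(e(G)+f-\Big(1-\frac1p\Big)\frac{n^2}2\right).$$
\end{thm}

\begin{thm}[{\cite[Theorem 1.3]{WHLM}}]\label{twostars}
For $k\ge2$, a $\{K_{1,k},kK_2,2K_{1,k-1}\}$-free graph has at most $g_1(k)$ edges.
\end{thm}

The next lemma is a standard greedy argument.

\begin{lem}\label{tree}
Let $r\ge1$. A graph with $N$ vertices and more than $(r-\frac12)N$ edges contains every tree with $r+1$ edges. In particular, a $T$-free graph on $N$ vertices has at most $tN$ edges.
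\end{lem}
\begin{proof}
Repeatedly delete vertices of degree at most $r-1$. This leaves a subgraph with minimum degree at least $r$ and average degree greater than $2r-1\ge r$. Map the neighbor of a leaf to a vertex of degree at least $r+1$, embed the tree without this leaf greedily, and add the leaf last.
\end{proof}

Part (i) below is a variant of a lemma in~\cite{EFGG}, and the bound in part (ii) is contained in~\cite{CH}.

\begin{lem}\label{TB}
Let $H$ be a graph with $\Delta(H)\le k-1$.
\begin{enumerate}
\item[(i)] For $d\ge0$, we have $\sum_u\min\{d_H(u),d\}\le\nu(H)\max\{d+k-1,\,2d+2\}$.
\item[(ii)] $e(H)\le k\,\nu(H)$, and equality implies that every nontrivial component of $H$ is $K_k$.
\end{enumerate}
\end{lem}
\begin{proof}
By the Tutte--Berge formula there is a set $S$ with $\nu(H)=|S|+\sum_jm_j$, where $m_j=\lfloor|V(H_j)|/2\rfloor$ and the $H_j$ are the components of $H-S$. At most $(k-1)|S|$ edges meet $S$. So the sum in (i) is at most
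$$(d+k-1)|S|+\sum_j(2m_j+1)\min\{2m_j,d\}\le(d+k-1)|S|+\sum_j(2d+2)m_j .$$
For (ii), note that $e(H_j)\le\frac12(2m_j+1)\min\{2m_j,k-1\}\le km_j$, and that $e(H_j)=km_j$ only if $H_j$ is $K_1$ or $K_k$. Hence $e(H)\le k\,\nu(H)-|S|$, and (ii) follows.
\end{proof}

Let $I$ be optimal. Adding to $I$ one new vertex from the block of each edge of $T-I$ gives a set $J$ of $s+1$ vertices that meets every block exactly once. Such a set is a {\it crosscut} in the sense of Frankl and F\"uredi~\cite{FF}. For $c\in J$, the {\it fan} $F_c$ with {\it center} $c$ is the union of the blocks through $c$.

\begin{lem}\label{order}
There are $c^*\in J$ and a vertex $y^*$ of $F_{c^*}-c^*$ such that $F_{c^*}$ meets the other fans at most in $y^*$, and the other $s$ fans can be grown from $y^*$ one at a time, each being attached at a single vertex outside $J$.
\end{lem}
\begin{proof}
The fans cut $T$ into edge-disjoint subtrees that meet only outside $J$. Since $T$ is a tree, they can be listed, starting from any one, so that each meets the union of the earlier ones in exactly one vertex. Let $F_{c^*}$ be the last fan of such a list and let $y^*$ be its vertex of attachment (any noncentral vertex if $s=0$). List the other fans again, starting from one that contains $y^*$.
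\end{proof}

The proof of the next lemma deletes sets of small codegree and then embeds along a crosscut. Kostochka, Mubayi and Verstra\"ete~\cite{KMV} used this method for hypergraph expansions of trees; see also~\cite{FJ,LSY}.

\begin{lem}\label{clean}
Let $W,U_1,\dots,U_p$ be disjoint vertex sets in a $T^{p+1}$-free graph on $n$ vertices. Let $\mathcal K$ be the family of $(p+1)$-cliques with one vertex in each of these sets. Put $P=\prod_i|U_i|$ and $E=p\ell|W|n^{p-1}$.
\begin{enumerate}
\item[(i)] $|\mathcal K|\le sP+E$.
\item[(ii)] Suppose that $s\ge1$, $P>0$ and $|\mathcal K|\ge(s-\delta)P+E$, where $0<\delta<\frac12$. Then some $s$-subset of $W$ is complete to at least $(1-2\delta)|U_i|$ vertices of each $U_i$.
\end{enumerate}
\end{lem}
\begin{proof}
Call the vertex of a clique in $W$ its {\it head} and the other $p$ vertices its {\it base}. Apply the following rules as long as they delete something.
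\begin{enumerate}
\item[(1)] If a base lies in fewer than $s$ remaining cliques, delete these cliques.
\item[(2)] If a $p$-set containing a head lies in at most $\ell$ remaining cliques, delete these cliques.
\end{enumerate}
Rule (2) deletes at most $E$ cliques in total. Let $\mathcal K'$ be the surviving family. For a vertex $u$ of a surviving base, let $W(u)$ be the set of heads of the members of $\mathcal K'$ through $u$. By rule (1), $|W(u)|\ge s$.

By rule (2), a base vertex of a member of $\mathcal K'$ can be exchanged, within $\mathcal K'$, for a vertex outside any given set of $\ell$ vertices. Thus, for $w\in W(u)$, a fan can be embedded in $\mathcal K'$ with its center at $w$, a prescribed noncentral vertex at $u$, and all other vertices unused. Suppose that $|W(u)|>s$ for some $u$. Map $y^*$ to $u$ and add the $s$ fans other than $F_{c^*}$ in the order of Lemma~\ref{order}. Before each step fewer than $s$ heads are used, so a head is available. Then add $F_{c^*}$ with an unused head from $W(u)$. This embeds $T^{p+1}$, a contradiction.

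Hence $|W(u)|=s$ for all such $u$. So each surviving base has exactly $s$ heads, and they form the set $W(u)$ for each of its vertices $u$. Every base accounts for at most $s$ cliques that survive or are deleted by rule (1), which proves (i).

For (ii), let $P'$ be the number of surviving bases. Then $|\mathcal K|\le sP'+(s-1)(P-P')+E$, so $P'\ge(1-\delta)P$. Some $u\in U_1$ lies in at least $(1-\delta)P/|U_1|$ surviving bases. Hence at least $(1-\delta)|U_2|$ vertices $u'\in U_2$ have $W(u')=W(u)$. Therefore at least $(1-2\delta)P$ surviving bases have head set $W(u)$, and they cover at least $(1-2\delta)|U_i|$ vertices of each $U_i$.
\end{proof}

We turn to seeds. An extension is {\it large} if each class has at least $\ell$ free vertices. Free vertices of one class have the same neighbors, so a seed is admissible as soon as one large extension is $T^{p+1}$-free.

\begin{lem}\label{onefan}
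Let $G$ be a large extension of a seed, let $c\in J$, and let $Y$ be the set of vertices of $T$ in $F_c-c$. Then $\sum_{y\in Y}(d_T(y)-1)\le s$. Suppose that $F_c$ is embedded in $G-W$ and that there are disjoint sets $W_y\subseteq W$ $(y\in Y)$ such that $|W_y|=d_T(y)-1$ and $W_y$ is complete to the image of $y$. Then $T^{p+1}\subseteq G$.
\end{lem}
\begin{proof}
Each $y\in Y$ lies in $d_T(y)-1$ other fans, and no other fan contains two vertices of $Y$. This gives the inequality. Map the centers of the other fans through $y$ to $W_y$, and map the rest of $J-c$ to the rest of $W$. After $J$ is deleted, the blocks outside $F_c$ become $p$-cliques that are joined in a tree-like way, and each component contains at most one vertex of $F_c$. Color these components properly with $p$ colors, giving an embedded vertex the index of its class. Map each remaining vertex of color $i$ to an unused vertex of $Z_i$.
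\end{proof}

Call an admissible seed {\it reduced} if it has surplus $c_p(T)$ and, subject to this, as few vertices as possible.

\begin{lem}\label{seed}
Let $R$ be an admissible seed and let $I$ be optimal.
\begin{enumerate}
\item[(i)] $R[W]$ is $\mathcal B$-free. Conversely, every $\mathcal B$-free graph on $s$ vertices is an admissible seed with all $Q_i$ empty.
\item[(ii)] For every $x\in I$, each vertex of $R$ lies in fewer than $d_T(x)$ inner edges.
\item[(iii)] Suppose that $xy$ is an edge of $T-I$. If $p\ge3$, then $R$ has no inner edge. If $p=2$, then each end of an inner edge has at most $d_T(x)-2$ neighbors in $W$.
\item[(iv)] If $R$ is reduced, then each vertex outside $W$ lies in fewer missing pairs than inner edges.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Suppose that $R[W]$ contains $T[S]\in\mathcal B$. Map one new vertex for each edge of $T-S$ to the rest of $W$. Now every block has a vertex in $W$, so the remaining graph is $p$-colorable and can be mapped to free vertices. Conversely, suppose that all $Q_i$ are empty and an extension contains $T^{p+1}$. Then every block meets $W$. If $S$ is the set of vertices of $T$ in $W$, then $|S|+e(T-S)\le s$ and $T[S]\subseteq R[W]$.

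(ii) Suppose that $u$ lies in $d_T(x)$ inner edges. Map $x$ to $u$ and one new vertex of each block at $x$ to a neighbor of $u$ in its class. Complete these blocks with free vertices of the other classes. All neighbors of $x$ in $T$ are then free, so Lemma~\ref{onefan} gives a contradiction.

(iii) The block of $xy$ is a fan. If $p\ge3$, map two of its new vertices to an inner edge. If $p=2$, map $x$ and the new vertex to an inner edge. Complete the block with free vertices and apply Lemma~\ref{onefan}.

(iv) Deleting a vertex outside $W$ preserves admissibility, so it must decrease the surplus.
\end{proof}

By Lemma~\ref{seed},
\begin{equation}\label{noinner}
c_p(T)=\ex(s,\mathcal B)\quad\text{if $I$ contains a leaf, or if $p\ge3$ and $T-I$ has an edge.}
\end{equation}
If $I$ contains no leaf and $T-I$ has no edge, then $I$ is a color class with $2|I|\le t$, so $I=A$ and $\delta(A)\ge2$. Thus \eqref{noinner} and Theorem~\ref{main} also reprove (d).

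\section{Dense $T^{p+1}$-free graphs}

\begin{thm}\label{stab}
For every $p\ge2$ there are constants $C$ and $D$ such that the following holds for every tree $T$ with $t$ edges. If $n\ge Ct^2$ and $G$ is a $T^{p+1}$-free graph with $n$ vertices and at least $h(n)$ edges, then $G$ is an extension of a seed with at most $Dt^2$ vertices, and each class has at least $n/(2p)$ vertices.
\end{thm}

The rest of this section proves Theorem~\ref{stab}. Constants implied by $O(\cdot)$ depend only on $p$, and $C$ is chosen large in terms of them. Put $\varepsilon=1/(100p^2)$. Since $s<t$,
\begin{equation}\label{lower}
e(G)\ge h(n)\ge\Big(1-\frac1p\Big)\frac{n^2}2+\frac{sn}p-O(t^2).
\end{equation}
Fix a partition $V_1,\dots,V_p$ of $V(G)$ with as few edges inside the classes as possible. We use the terms inner edge and missing pair for this partition too.

\begin{cl}\label{c1}
There are $O(tn)$ inner edges and missing pairs, and $\big||V_i|-n/p\big|\le\varepsilon n$ for all $i$.
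\end{cl}
\begin{proof}
Start with all $(p+1)$-cliques of $G$. As long as some $p$-set lies in at least one and at most $\ell$ remaining cliques, delete these cliques. If a clique survived, we could embed $T^{p+1}$ block by block, exchanging vertices as in Lemma~\ref{clean}. So $G$ has at most $\ell\binom np$ such cliques. By Theorem~\ref{super} and~\eqref{lower}, there are $O(tn)$ inner edges. The other assertions follow from~\eqref{lower} and the identity
$$e(G)=\Big(1-\frac1p\Big)\frac{n^2}2-\frac12\sum_i\Big(|V_i|-\frac np\Big)^2+\#\{\text{inner edges}\}-\#\{\text{missing pairs}\}.\qedhere$$
\end{proof}

Call a vertex {\it regular} if it lies in at most $\varepsilon n$ missing pairs. By Claim~\ref{c1}, only $O(t)$ vertices are not regular. Suppose that $M$ is a matching with $8\ell$ edges on regular vertices of $V_1$. A vertex outside $V_1$ is {\it $M$-good} if it is complete to at least $6\ell$ edges of $M$. For each edge of $M$, at most $2\varepsilon n$ vertices outside $V_1$ are not complete to it. Hence at most $8\varepsilon n$ vertices outside $V_1$ are not $M$-good.

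\begin{cl}\label{c2}
There is a set $W$ of $O(t)$ vertices such that each $U_i=V_i\setminus W$ consists of regular vertices and $\Delta(G[U_i])<2\ell$. If $p\ge3$, we can also require that each $U_i$ is independent.
\end{cl}
\begin{proof}
Let $p\ge3$ and suppose that a matching $M$ as above exists. Embed $T$ greedily in the regular $M$-good vertices, with $A$ in $V_2$ and $B$ in $V_3$. Each edge of $T$ is complete to at least $4\ell$ edges of $M$, so we can assign distinct edges of $M$ to the edges of $T$. Complete each resulting $K_4$ to a block with unused regular vertices of $V_4,\dots,V_p$. This embeds $T^{p+1}$, a contradiction. The same applies to every class. So we can take for $W$ the vertices that are not regular, together with the vertices of a maximal matching on the regular vertices of each class.

Let $p=2$, and let $Y$ be the set of regular vertices of $V_1$ with at least $2\ell$ regular neighbors in $V_1$. For $y\in Y$, fix $2\ell$ such neighbors. At most $2\varepsilon n$ vertices of $V_2$ are nonadjacent to $\ell$ or more of them. Hence $y$ has at least $|V_2|-3\varepsilon n\ge|V_2|/2$ neighbors $z\in V_2$ such that $yz$ lies in more than $\ell$ triangles. The edges lying in more than $\ell$ triangles form a $T$-free graph, since a copy of $T$ would extend greedily to $T^3$. Lemma~\ref{tree} gives $|Y||V_2|/2\le t(|Y|+|V_2|)$, so $|Y|\le4t$. The same holds in $V_2$. Let $W$ consist of these two sets and the vertices that are not regular.
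\end{proof}

Let $U=\bigcup_iU_i$, $N=|U|$, $n_i=|U_i|\ge n/(2p)$, $P=\prod_in_i$ and $\zeta=\max_i|n_i-N/p|$. Let $f$ and $\mu$ be the numbers of inner edges and missing pairs contained in $U$. For $w\in W$ put $\xi_i(w)=|N_G(w)\cap U_i|/n_i$, and let $\Lambda=\sum_{w\in W}\prod_i\xi_i(w)$. Since $\sum_i\xi_i\le p-1+\prod_i\xi_i$ for numbers $\xi_i\in[0,1]$, we have
$$e(G)\le\Big(1-\frac1p\Big)\frac{N^2}2-\frac{\zeta^2}2+f-\mu+\frac Np\big((p-1)|W|+\Lambda\big)+p\zeta|W|+|W|^2 .$$
Comparing with~\eqref{lower}, we obtain
\begin{equation}\label{key}
\frac np\Lambda+f-\mu\ge\frac np\,s+\frac{\zeta^2}2-O(t\zeta+t^2).
\end{equation}
Let $\mathcal K$ be as in Lemma~\ref{clean}. There are $\Lambda P$ ways to choose $w\in W$ and a neighbor of $w$ in each $U_i$. At most $|W|\mu n^{p-2}$ of these choices contain a missing pair inside $U$. Thus
\begin{equation}\label{count}
|\mathcal K|\ge\Lambda P-O(t^2n^{p-1}).
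\end{equation}

The next claim is the main additional difficulty when $p=2$.

\begin{cl}\label{c3}
$f=O(t^2)$.
\end{cl}
\begin{proof}
We may assume $p=2$. By Claim~\ref{c2}, it suffices to show that neither $G[U_1]$ nor $G[U_2]$ has a matching with $8\ell$ edges. Suppose that $M$ is such a matching in $G[U_1]$.

\medskip\noindent{\bf Step 1:} $e(U_2)\le\mu+O(t^2)$.

A vertex of $U_2$ that is not $M$-good has more than $2\ell$ nonneighbors in $U_1$ and fewer than $2\ell$ neighbors in $U_2$. So at most $\mu$ edges of $G[U_2]$ have such an end. Suppose that the $M$-good vertices of $U_2$ span a matching $M'$ with $8\ell$ edges. Join an edge of $M$ to an edge of $M'$ when they are complete to each other. This bipartite graph has $16\ell$ vertices and at least $8\ell\cdot4\ell$ edges, so it has a subgraph of minimum degree greater than $\ell$. Each end of a matching edge in this subgraph is complete to more than $\ell$ matching edges of the subgraph. So $T^3$ can be embedded block by block, a contradiction. Hence the $M$-good vertices of $U_2$ span $O(t^2)$ edges.

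\medskip\noindent{\bf Step 2:} finding dense neighborhoods.

Let $\eta=e(U_1)/n_1\le\ell$. Since $n_1\le n/2+\zeta$, Step 1 and~\eqref{key} give $\Lambda+\eta\ge s-O(t^2/n)$. Let $H$ be the graph on $U_1\cup W$ formed by the edges of $G$ that have an end in $U_1$. Then $e(H)=O(tn)$. For $z\in U_2$, let $H_z$ be the subgraph of $H$ induced by the neighbors of $z$. The edges of $G[U_1]$ form at least $\eta P-2\ell\mu$ triangles with vertices of $U_2$. Together with~\eqref{count}, this yields
\begin{equation}\label{links}
\sum_{z\in U_2}e(H_z)\ge sn_1n_2-O(t^2n).
\end{equation}

Let $Y$ be the set of $z\in U_2$ that are complete to a matching of $G[U_1]$ with more than $\ell$ edges. It contains all $M$-good vertices of $U_2$, so $|Y|\ge n/5$. If $s=0$, then $T$ is a star and any vertex of $Y$ yields a copy of $T^3$. So $s\ge1$. For $z\in U_2\setminus Y$, only $O(t^2)$ edges of $H_z$ lie in $U_1$. Hence Lemma~\ref{clean}(i), applied to $W$, $U_1$ and $U_2\setminus Y$, shows that these vertices contribute at most $sn_1|U_2\setminus Y|+O(t^2n)$ to~\eqref{links}. Therefore
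$$\sum_{z\in Y}e(H_z)\ge sn_1|Y|-O(t^2n)>\Big(s-\frac14\Big)n_1|Y|+\ell\,e(H).$$

Consider the pairs $(z,e)$ with $z\in Y$ and $e\in E(H_z)$. Repeatedly delete all pairs with a given $z$ if at most $(s-\frac14)n_1$ of them remain, and all pairs with a given $e$ if at most $\ell$ of them remain. By the last inequality, some pairs survive. We obtain a nonempty set $Y'\subseteq Y$ and graphs $H'_z\subseteq H_z$ $(z\in Y')$ with two properties. Each $H'_z$ has more than $(s-\frac14)n_1$ edges, and each of its edges lies in $H'_{z'}$ for more than $\ell$ vertices $z'\in Y'$.

\medskip\noindent{\bf Step 3:} embedding $T^3$.

Let $I$ be optimal. Cut $T$ at the vertices of $I$, as in the vertex splitting of Liu~\cite{L}. This partitions $E(T)$ into subtrees $T_1,\dots,T_m$ in which the vertices of $I$ occur only as leaves. Order them so that each $T_j$ with $j\ge2$ meets the earlier ones in a single vertex $x_j\in I$, and choose any $x_1\in I\cap V(T_1)$. Since $m=1+\sum_{x\in I}(d_T(x)-1)$,
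\begin{equation}\label{pieces}
\sum_j\big(e(T_j)-1\big)=t-m=|I|+e(T-I)-1=s .
\end{equation}
Map $x_1$ to a vertex of $Y'$. We embed the blocks of $T_1,T_2,\dots$ in turn, so that $I$ goes into $Y'$ and the step for $T_j$ uses at most $e(T_j)-1$ vertices of $W$. Let $z$ be the image of $x_j$ and put $r=e(T_j)-1$.

If $r=0$, then $T_j$ is a pendant edge of $T$. Since $z\in Y$, its block can be completed by an edge of $G[U_1]$ with unused ends.

Let $r\ge1$. By~\eqref{pieces}, at most $s-r$ vertices of $W$ are used so far. Delete all used vertices from $H'_z$, and then delete the vertices of $W$ that have at most $t$ remaining neighbors. A vertex of $W$ has degree at most $n_1$ in $H$, and a vertex of $U_1$ has degree $O(t)$. So the number of remaining edges exceeds
$$\Big(r-\frac14\Big)n_1-O(t^2)>\Big(r-\frac12\Big)(n_1+|W|).$$
By Lemma~\ref{tree}, the remaining graph has a copy $\phi(T_j)$ of $T_j$. As $W$ is independent in $H$, this copy has at most $r$ vertices in $W$, unless it is a star with all its leaves in $W$. In that case replace it by a star centered at one of these leaves, which uses only one vertex of $W$.

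Map each $v\in V(T_j)\setminus I$ to $\phi(v)$. For an edge $vx$ of $T_j$ with $x\in I$, map the new vertex of its block to $\phi(x)$. If $x\ne x_j$, map $x$ itself to an unused $z'\in Y'$ with $\phi(v)\phi(x)\in E(H'_{z'})$. For an edge $vv'$ of $T_j-I$, map its new vertex to an unused $z'\in Y'$ with $\phi(v)\phi(v')\in E(H'_{z'})$. This completes the step. In the end we have a copy of $T^3$, a contradiction.
\end{proof}

By Claim~\ref{c3} and~\eqref{key}, $\Lambda\ge s-O(t^2/n)$. So~\eqref{count} allows us to apply Lemma~\ref{clean}(ii) with $\delta=\varepsilon/4$ when $s\ge1$. We obtain an $s$-set $W_0\subseteq W$ such that all but at most $\varepsilon n$ vertices of each $V_i$ lie in $U_i$ and are complete to $W_0$. Call these vertices {\it standard}. If $s=0$, the same holds with $W_0=\emptyset$.

\begin{cl}\label{c4}
Let $v\in V_i\cap(W\setminus W_0)$. Either $v$ has $O(t)$ neighbors in $V_i$, or $v$ has at least twice as many nonneighbors in $U\setminus V_i$ as neighbors in $V_i$.
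\end{cl}
\begin{proof}
Suppose that $v$ has fewer than $n/(10p)$ neighbors in some $V_j$ with $j\ne i$. By the choice of the partition, it has fewer than $n/(10p)$ neighbors in $V_i$. It has more than $4n/(10p)$ nonneighbors in $U_j$, so the second alternative holds.

Otherwise we show that $v$ has at most $\ell$ neighbors in $U_i$. Suppose not, and embed the fan $F_{c^*}$ of Lemma~\ref{order} with center $v$ as follows. For each block take an unused neighbor of $v$ in $U_i$. Then, for each $j\ne i$ in turn, take an unused standard vertex of $V_j$ adjacent to all vertices chosen for this block. There are at least $n/(10p)-p\varepsilon n-\ell>0$ choices each time. We may let $y^*$ be mapped to a standard vertex. Now add the other $s$ fans greedily, with centers in $W_0$ and with one standard vertex of each class in each block. This embeds $T^{p+1}$, a contradiction.
\end{proof}

Consider the partition $(W_0,V_1\setminus W_0,\dots,V_p\setminus W_0)$. Let $f'$ be its number of inner edges, not counting edges in $W_0$, and let $\mu'$ be its number of missing pairs. Claims~\ref{c3} and~\ref{c4} give $f'\le\mu'/2+O(t^2)$. Also
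$$h(n)\le e(G)\le h(n)+\binom s2+f'-\mu' .$$
Hence $\mu'$ and $f'$ are both $O(t^2)$. The set $W_0$ and the vertices lying in these inner edges and missing pairs induce a seed with $O(t^2)$ vertices, and $G$ is an extension of it. Each class contains some $U_i$, so it has at least $n/(2p)$ vertices. This proves Theorem~\ref{stab}.

\section{Proof of Theorem~\ref{main}}
Take $C$ and $D\ge 1$ from Theorem~\ref{stab}, let $C_p=\max\{C,\,2p(D+p+1)\}$, and let $n\ge C_pt^2$. Let $c'$ be the largest surplus of an admissible seed with at most $Dt^2$ vertices. By Lemma~\ref{seed}(i), $c'\ge0$. A seed attaining $c'$ has a balanced $n$-vertex extension, so $\ex(n,T^{p+1})\ge h(n)+c'$.

Let $G$ be an extremal graph. By Theorem~\ref{stab}, $G$ is an extension of a seed $R$ with at most $Dt^2$ vertices. Each class has at least $n/(2p)-Dt^2\ge\ell$ free vertices, so $R$ is admissible. Therefore
$$e(G)\le h(n)+\gamma(R)\le h(n)+c' .$$
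Equality holds throughout, so $G$ is balanced and $\gamma(R)=c'$.

Every admissible seed, of any order, has a balanced $n$-vertex extension when $n$ is large enough. Its surplus is therefore at most $c'$, and $c'=c_p(T)$. This proves the formula and the description of the extremal graphs.

For the last assertion, let $t\ge6$ be even and let $T$ be $K_{1,t-1}$ with one edge subdivided. Then $s=1$, and the center and the leaf at distance two from it form an optimal set. By~\eqref{noinner}, $c_p(T)=0$. So the formula would give $h(n)=e(T_{n,p})+\lceil n/p\rceil-1$.

For $n\ge2pt$, place $2K_{t-1}$ in one class of $T_{n,p}$. Every $(p+1)$-clique uses an added edge, and the added graph has maximum degree and matching number $t-2$. So the resulting graph contains no $K_{1,t-1}^{p+1}$, and hence no $T^{p+1}$. It has $e(T_{n,p})+(t-1)(t-2)$ edges, which exceeds $h(n)$ when $n\le p(t-1)(t-2)$.\qed

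\section{Proofs of Theorems~\ref{same} and~\ref{hard}}
From now on seeds have $p=2$, and $G$ denotes a large balanced extension of the seed under discussion. We write $\nu_i=\nu(R[Q_i])$.

\begin{proof}[Proof of Theorem~\ref{same}]
If an optimal set contains a leaf, then~\eqref{noinner} applies to all $p\ge 2$. So assume that no optimal set contains a leaf and that $s+1\ge\Delta^2$, where $\Delta=\Delta(T)$. Let $I$ be optimal and let $R$ be a reduced seed.

\medskip\noindent{\bf Case 1:} $T-I$ has an edge.

By Lemma~\ref{seed}(iii), an end of an inner edge lies in at least $s-\Delta+2\ge\Delta$ missing pairs. By parts (ii) and (iv) of that lemma, $Q_1=Q_2=\emptyset$. So $c_2(T)=\ex(s,\mathcal B)=c_3(T)$.

\medskip\noindent{\bf Case 2:} $I=A$ and $k=\delta(A)\ge2$.

Here $c_3(T)=\lambda(T)$. Take the extremal graph in (c) with $p=3$, and delete a class that has no added edge. The result is $T^3$-free, since a copy of $T^3$ would extend to $T^4$ using the deleted class. Hence $c_2(T)\ge\lambda(T)$.

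We now show that $\gamma(R)\le\lambda(T)$. By Lemma~\ref{seed}(ii) and (iv), each vertex outside $W$ has at least $s-k+2\ge k(\Delta-1)$ neighbors in $W$. Apply Lemma~\ref{onefan} with $c\in A_0$. The sets $W_y$ can be chosen greedily, so $G-W$ is $K_{1,k}^3$-free. In particular, $\nu_1,\nu_2\le k-1$. Let $\mu$ be the number of missing pairs between $Q_1$ and $Q_2$, and put $\gamma'=e(Q_1)+e(Q_2)-\mu$. By (a), applied to $G-W$, we have $\gamma'\le g_2(k)$. Since $\gamma(R)\le e(W)+\gamma'$, we are done if $k$ is even, or $B_0=\emptyset$, or $\Delta(R[W])\le b-1$.

So let $k$ be odd, let $B_0\ne\emptyset$, and let $w\in W$ have at least $b$ neighbors in $W$. It suffices to prove that $\gamma(R)\le e(W)+g_1(k)$.

Suppose first that $\nu_2=0$; the case $\nu_1=0$ is symmetric. For each vertex of $Q_1$ not adjacent to $w$, delete one inner edge at that vertex if any is left. Let $H$ be what remains of $R[Q_1]$. Then $\gamma(R)\le e(W)+e(H)$, and every vertex of degree $k-1$ in $H$ is adjacent to $w$. By Theorem~\ref{twostars}, it is enough to show that $H$ has no two disjoint stars $K_{1,k-1}$.

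Suppose that it has. Choose $y\in B_0$ of degree $b+2$ with neighbors $x_1,x_2\in A_0$. Map $y$ to $w$, and map $x_1,x_2$ to the centers of the stars. Map the other $a-2$ vertices of $A$ to $W-w$, so that the neighbors of $y$ go to neighbors of $w$. Map $B-y$ and the new vertices of $x_1y$ and $x_2y$ to $Z_2$. Map the other new vertices at $x_1,x_2$ to the leaves of the stars, and all remaining new vertices to $Z_1$. This embeds $T^3$, a contradiction.

Suppose now that $\nu_1,\nu_2\ge1$. We follow the count in~\cite{EFGG}. Let $u\in Q_i$ have $d(u)$ neighbors in $Q_i$ and $\mu(u)$ nonneighbors in $Q_{3-i}$. Then $G-W$ has at least $d(u)+\nu_{3-i}-\mu(u)$ triangles that pairwise meet only in $u$. Hence
$$d(u)-\mu(u)\le\min\{d(u),\,k-1-\nu_{3-i}\}.$$
Sum this over $Q_1\cup Q_2$ and apply Lemma~\ref{TB}(i). We get
$$2\gamma'\le\nu_1(2k-2-\nu_2)+\nu_2(2k-2-\nu_1)+\rho,$$
where $\rho=0$ if $\nu_1,\nu_2\ge2$, $\rho=2$ if $\nu_1=\nu_2=1$, and $\rho=\max\{\nu_1,\nu_2\}$ otherwise. In all cases $\rho\le k-1$, so
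$$2\gamma'\le2(k-1)^2-2(k-1-\nu_1)(k-1-\nu_2)+k-1\le2g_1(k).\qedhere$$
\end{proof}

Both parts of Theorem~\ref{hard} use seeds with $Q_2=\emptyset$ and $R[Q_1]=mK_k$, where $k$ is odd and $m\ge2$. They gain inner edges by giving up edges between $Q_1$ and $W$. Put $\nu=m(k-1)/2$. In a copy of $T^3$ in $G$, call a block {\it low} if it avoids $W$. Since $V_2$ is independent, we have the following.
\begin{itemize}
\item[$(*)$] A vertex of $Z_1$ lies in no low block, and a vertex of $Q_1$ lies in at most $k-1\le\nu$ low blocks. A vertex of $Z_2$ lies in at most $\nu$ low blocks, and their other vertices are in $Q_1$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{hard}(i)]
Let $k\ge5$ be odd. Let $T$ have a root $x$ with $k$ children, each of which has $k-1$ children, called {\it heavy}. Attach $\nu+2$ leaves to every heavy vertex. Then $A$ consists of $x$ and the heavy vertices, $\delta(A)=k$, $s=k(k-1)$, $\Delta(T)=\nu+3$ and $B_0=\emptyset$. So $c_3(T)=\binom s2+k(k-1)$.

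Let $R[W]$ be complete. Let one vertex $w\in W$ have no neighbor in $Q_1$, and let $W-w$ be complete to $Q_1$. Suppose that $T^3\subseteq G$. If $j\ge1$ heavy vertices lie outside $W$, then $W$ contains at most $j$ vertices of $T^3$ that are not heavy. Each of those is in at most one block of a pendant edge. So one of the $j$ heavy vertices lies in at least $\nu+1$ low blocks, contrary to $(*)$. Thus the heavy vertices fill $W$, and all $k$ blocks at $x$ are low. By $(*)$, all children of $x$ lie in $Q_1$. But one of them must be adjacent to $w$, a contradiction.

Hence $R$ is admissible, and
$$c_2(T)\ge\binom s2+\frac{mk(k-3)}2 .$$
For $m=5$ this exceeds $c_3(T)$, and $\sigma(T)=k^2-k+1>(5k+1)^2/36=\Delta(T)^2/9$. For the second assertion, take $k=5$ and let $m\to\infty$.
\end{proof}

For part (ii), we show that $c_2$ encodes the Tur\'an number of an arbitrary finite family of star forests.

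\begin{lem}\label{encode}
Let $\mathcal F$ be a nonempty finite family of star forests without isolated vertices. In polynomial time one can construct a tree $T$ with $\delta(A)\ge2$ and an integer $\varphi$ such that $s\ge|V(F)|$ for all $F\in\mathcal F$ and
$$c_2(T)=\varphi+\ex(s,\mathcal F).$$
\end{lem}
\begin{proof}
For each $F=K_{1,b_1}\cup\dots\cup K_{1,b_r}$ in $\mathcal F$, take a path $x^F_0y^F_1x^F_1\cdots y^F_rx^F_r$ and give $y_i^F$ another $b_i$ neighbors, called {\it heavy}. Take one more path $x_0y_0x_1y_1x_2$, and call $x_2$ heavy too. For each $F$, join $x_2$ by a path of length two to one heavy vertex made for $F$. In the resulting tree, the $x$-vertices and the heavy vertices form a color class $A$. Let $a=|A|$ and $s=a-1$, and let $k$ be the least odd integer greater than $s^2+4s$. Put
$$m=30a,\qquad \nu=\frac{m(k-1)}2\ge10ak,\qquad \theta=1-\frac{2s}{k-1}\ge\frac12,\qquad \varphi=\theta k\nu=m\binom k2-smk .$$
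To obtain $T$, attach leaves as follows. Give $k-1$ leaves to $x_0$, give $\nu-k+1$ leaves to $x_1$, and give $\nu+a$ leaves to each heavy vertex. For each $F$, distribute exactly $\nu$ leaves among the vertices $x_i^F$, with at least $k$ at each. Then $\delta(A)=d_T(x_0)=k$.

\medskip\noindent{\bf Lower bound.}
Let $R[Q_1]=mK_k$ and $Q_2=\emptyset$. Put no edge between $Q_1$ and $W$, and let $R[W]$ be an extremal $\mathcal F$-free graph. The surplus is $\varphi+\ex(s,\mathcal F)$. Suppose that $T^3\subseteq G$.

Let $A'$ be the set of vertices of $A$ outside $W$. Each of them lies in at most $s<k$ blocks that meet $W$, and in none if it is in $Q_1$. By $(*)$, $A'$ contains no heavy vertex and $A'\subseteq Z_2$. Call a vertex of $T^3$ {\it spare} if it lies in $W$ but not in $A$. There are at most $|A'|-1$ spare vertices. Suppose that $x\in A'$, that $xy\in E(T)$, and that $y$ has a neighbor in $A\setminus A'$. Then $y\notin Q_1$, so by $(*)$ either $y$ or the new vertex of $xy$ is spare.

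Fix $F$, and let $A'_F$ be the set of vertices $x_i^F$ in $A'$. We claim that the blocks at $A'_F$ contain at least $|A'_F|$ spare vertices. If some $x^F_i$ is not in $A'$, then $A'_F$ has at least $|A'_F|$ neighbors $y_i^F$, and each of them gives a spare vertex. Otherwise $|A'_F|=r+1$. Since $R[W]$ is $F$-free, some $y_i^F$ lies outside $W$. It gives two spare vertices, and the other $r-1$ give at least one each. This proves the claim.

Consequently the blocks at $A'\cap\{x_0,x_1\}$ contain fewer than $|A'\cap\{x_0,x_1\}|$ spare vertices. If $x_1\in A'$, then the block of $x_1y_1$ contains a spare vertex. If $x_0\in A'$ and $x_1\notin A'$, then so does the block of $x_0y_0$. Hence $x_0,x_1\in A'$, and the only spare vertex in their blocks lies in the block of $x_1y_1$. So the block of $x_0y_0$ and the $\nu$ blocks of the pendant edges at $x_0,x_1$ are low. They give a matching with $\nu+1$ edges in $mK_k$, a contradiction. Thus $R$ is admissible.

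\medskip\noindent{\bf Upper bound.}
Let $R$ be a reduced seed with $\nu_1\ge\nu_2$. Then $\gamma(R)\ge\varphi\ge k\nu/2$. By Lemma~\ref{seed}(ii), $\Delta(R[Q_i])\le k-1$. So Lemma~\ref{TB}(ii) gives $\gamma(R)\le\binom s2+2k\nu_1$, and hence $\nu_1\ge2k$. By Lemma~\ref{seed}(iv), each vertex of $Q_1\cup Q_2$ lies in an inner edge and in at most $k-2$ missing pairs.

By Lemma~\ref{onefan} with $c=x_0$, the graph $G-W$ has no copy of $K_{1,k}^3$ in which a noncentral vertex has a neighbor in $W$. A vertex of $Q_2$ would be the center of such a copy: use $k-1$ edges of a maximum matching in $Q_1$, and one triangle formed by an inner edge of $Q_2$ and a free vertex. So $Q_2=\emptyset$. Every vertex of $Q_1$ is covered by a matching with $k$ edges in $Q_1$, which forms a $K_{1,k}^3$ with a vertex of $Z_2$. So there is no edge between $Q_1$ and $W$. As $|Q_1|\ge2e(Q_1)/(k-1)$, we get
\begin{equation}\label{theta}
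\gamma(R)=e(W)+e(Q_1)-s|Q_1|\le e(W)+\theta\,e(Q_1).
\end{equation}

Next, $R[Q_1]$ contains no $K_{1,2}\cup\nu K_2$. Otherwise map $x_0,x_1$ to $Z_2$, and use the $\nu$ edges for the blocks of their pendant edges. Map $y_0$ to the center of $K_{1,2}$, and the new vertices of $x_0y_0$ and $x_1y_0$ to its leaves. Map the new vertex of $x_1y_1$ and the other $a-2$ vertices of $A$ to $W$. Finally map the rest of $B$ to $Z_1$ and the remaining new vertices to $Z_2$. This embeds $T^3$.

It follows that if $\nu_1\ge\nu+2$, then $R[Q_1]$ is a matching and $\gamma(R)\le\binom s2<\varphi$, which is impossible. If $\nu_1=\nu+1$, then $R[Q_1]$ has a perfect matching, so $e(Q_1)\le(k-1)(\nu+1)\le k(\nu-1)$. If $\nu_1\le\nu-1$, then $e(Q_1)\le k(\nu-1)$ by Lemma~\ref{TB}(ii). In both cases~\eqref{theta} gives $\gamma(R)\le\binom s2+\varphi-\theta k<\varphi$. Hence $\nu_1=\nu$, and $\gamma(R)\le e(W)+\varphi$.

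It remains to show that $R[W]$ is $\mathcal F$-free. Suppose that it contains $F\in\mathcal F$. Map the vertices $y_i^F$ and their heavy neighbors to this copy of $F$. Map the vertices $x_i^F$ to $Z_2$, and use a maximum matching of $R[Q_1]$ for the blocks of their $\nu$ pendant edges. The rest of $A$ fits exactly into the rest of $W$. Map the rest of $B$ and the new vertices of the path for $F$ to $Z_1$, and the remaining new vertices to $Z_2$. This embeds $T^3$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{hard}(ii)]
An instance of {\sc 3-Partition} consists of positive integers $L,w_1,\dots,w_{3q}$ with $L/4<w_i<L/2$ and $\sum_iw_i=qL$. It asks whether the $w_i$ can be split into $q$ groups of sum $L$; each group is then a triple. This problem is NP-complete even when the numbers are written in unary~\cite{GJ}. Replacing $w_i$ by $2w_i+1$ and $L$ by $2L+3$ gives an equivalent instance, so assume that $L$ is odd and $w_i\ge3$. Let $\mathcal F$ consist of
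$$K_{1,L},\qquad \Big(\frac{q(L-1)}2+1\Big)K_2,\qquad F=\bigcup_{i=1}^{3q}K_{1,w_i-1},$$
and apply Lemma~\ref{encode}. Then $s\ge|V(F)|=qL$. By Lemma~\ref{TB}(ii), a graph avoiding the first two forests has at most $q\binom L2$ edges, with equality only for $qK_L$ together with isolated vertices. The graph $qK_L$ contains $F$ exactly when the instance has a solution. So the instance has a solution if and only if $c_2(T)<\varphi+q\binom L2$.
\end{proof}

\section{Discussions and remarks}
Theorem~\ref{main} reduces Problem (P2) of~\cite{WHLM} to a search among graphs with $O(t^2)$ vertices, and Theorem~\ref{same} gives the outcome for a wide class of trees. For the other trees we have no closed formula, and Theorem~\ref{hard} shows that none should be expected. Two questions remain open.

\begin{prob}
(1) Find the smallest constant $C_p$ in Theorem~\ref{main}. Can it be taken polynomial in $p$?

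(2) Determine $\ex(n,F^3)$ up to an additive constant for bipartite graphs $F$ that contain cycles.
\end{prob}

\noindent{\bf Remarks:}
(1) The example in Section 4 shows that $C_p\ge p$. Our proof gives a constant that is at least exponential in $p$, so it improves the thresholds of~\cite{CGPW,G} only when the tree is large compared with $p$.

(2) The identity~\eqref{pieces} is what rules out a linear number of inner edges when $p=2$. It fails for graphs with cycles, so the second question needs a different argument.

\end{document}
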